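# Exact Student tests for crossed factor Linear Mixed Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fixed effects in a Linear Mixed Model (LMM) are usually tested with estimated degrees of freedom, so the p-values are approximate, as is any correction across outcomes. This paper determines when an LMM can be reduced exactly to a one-sample problem. We seek residual contrasts that are independent copies of the error of an unbiased estimator for all values of the variance parameters. For every design, the least variance compatible with $\nu$ copies is characterized by a minimax problem, up to a factor in $\nu$ of the order of the number of covariance parameters. An algorithm constructs the copies. When linear copies do not exist, every resampling scheme has worst-case total variation error tending to one as the number of outcomes grows. The reduction gives an exact Student statistic at each outcome and exact familywise error control under arbitrary dependence between outcomes, without fitting any mixed model. Its standard errors approach those of generalized least squares with known variance parameters in three settings: crossed designs with many well-predicted levels, independent clusters of low leverage, and a typical covariate in an arbitrary design.

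## 1 Introduction

### 1.1 Background

Fitting a Linear Mixed Model (LMM) is now routine, but testing its fixed effects still rests on approximation. The usual statistic divides a Generalized Least Squares (GLS) estimate by a plug-in standard error. Its null distribution depends on the unknown variance parameters, and software substitutes a $t$-distribution with the degrees of freedom of Satterthwaite (1946) or Kenward and Roger (1997). Maullin-Sapey and Nichols (2021) obtained closed forms for Fisher Scoring and for the Satterthwaite degrees of freedom in designs with crossed factors. Their motivation was mass-univariate imaging, where one design is applied to a very large number of correlated outcomes and only simple vectorized operations are affordable. Approximation is a serious matter there, because correction for multiplicity depends on the far tail and on the joint law of all the statistics.

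Exact tests are known for particular designs. Scheffé (1943), developing an idea of Bartlett, treated the Behrens–Fisher problem by finding linear combinations of the data whose variance always equals that of the estimator. Anderson (1963) extended this to vector outcomes. Related constructions cover balanced classifications (Seifert 1979) and certain unbalanced layouts (Gallo and Khuri 1990; Khuri et al. 1998). In imaging, the one-sample test on subject-level summaries (Holmes and Friston 1998) plays this role for balanced single-factor designs. These constructions rely on the algebra of the layout. They do not say which designs admit such a test, or what it must cost.

Resampling offers another route. Block permutation is exact when the design has suitable symmetries (Winkler et al. 2015), and Lei and Bickel (2021) construct exchangeable linear statistics for regression with exchangeable errors. Guo et al. (2026) give a distribution-free, finite-sample valid test under multi-way clustering. It is conservative, and it handles missing cells by restricting to fully observed blocks. The sign-flipping method of Andreella and Finos (2026) is asymptotically valid for independent clusters and a fixed number of outcomes. To our knowledge, no exact method is available for an arbitrary crossed design with random slopes and arbitrarily many outcomes.

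This work carries Scheffé's idea to every Gaussian LMM. There are three main results.

- Theorem 1 characterizes the trade-off between variance and exact degrees of freedom for every design.
- Theorem 2 shows that no nonlinear or randomized scheme produces more independent null copies of a linear estimator than a linear scheme does.
- Theorem 3 shows that, in broad classes of designs, one fixed linear map is exact for all variance parameters and nearly efficient at every outcome, although each outcome has its own parameters.

The underlying equations also define the joint higher-rank numerical and matricial ranges of quantum error correction (Knill et al. 2000; Li and Poon 2011; Lau et al. 2018). Those works show that such ranges are non-empty or star-shaped in high dimension. Here the point to be reached is tied to an estimator, whose variance must be minimized. We borrow from them the step of passing to vectors orthogonal under every form. The use of inertia to solve quadratic systems follows Agrachev (see Agrachev and Lerario 2012).

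We first describe the reduction, its construction and the resulting test. The three theorems follow, and all proofs are given in the Appendix.

### 1.2 Preliminaries

#### 1.2.1 The model

We observe $M$ outcomes on the same $n$ units, with

$$Y_v=X\beta_v+\sum_{k=0}^r Z_kb_k(v),\qquad v=1,\dots,M. \tag{1}$$

The $(n\times p)$ matrix $X$ has full column rank. Factor $k\ge1$ has $l_k$ levels with $q_k$ random effects each, and $Z_k$ is its $(n\times l_kq_k)$ design matrix. The factors may be crossed or nested in any pattern. Term $k=0$ is the error, with $Z_0=I_n$, $l_0=n$, $q_0=1$ and positive variance at every outcome.

For level $j$ of term $k$, the vector $(b_{k,j}(1),\dots,b_{k,j}(M))$ is centred Gaussian. Its covariance matrix is arbitrary, and depends on $k$ but not on $j$. These vectors are independent over $(k,j)$. Thus each outcome has its own variance parameters, and each term has its own dependence between outcomes. Every matrix $\operatorname{Cov}(Y_u,Y_v)$ belongs to the linear space

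$$\mathcal S=\Big\{\sum_{k=0}^r Z_k(I_{l_k}\otimes G_k)Z_k':\ G_k\in\mathbb R^{q_k\times q_k}\Big\}.$$

We write $m=\dim\mathcal S\le\sum_kq_k^2$. The target of inference is $L\beta_v$, for a fixed non-zero row vector $L$.

#### 1.2.2 Notation

A vector $a$ is *unbiased* if $a'X=L$. The *residual space* is $\mathcal R=\{w:X'w=0\}$. The GLS variance under covariance $V$ is $S^2(V)=L(X'V^{-1}X)^{-1}L'$. Two vectors $w,\tilde w$ are *uncorrelated* if $w'H\tilde w=0$ for all $H\in\mathcal S$.

We fix a positive definite working covariance $V_0\in\mathcal S$. It affects efficiency but never validity. The change of variables $w\mapsto V_0^{1/2}w$, $H\mapsto V_0^{-1/2}HV_0^{-1/2}$ makes $V_0=I$, and we call this *whitening*. The phrase "$H_1\preceq H_2$ on $U$" means that $w'H_1w\le w'H_2w$ for all $w\in U$.

## 2 Methods

### 2.1 Exact replicates

**Definition 1.** Let $A=W_0$ be an $(n\times s)$ matrix. Matrices $W_1,\dots,W_\nu$ with columns in $\mathcal R$ are *replicates* of $A$ if

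$$W_i'HW_j=\delta_{ij}\,A'HA\qquad\text{for all }H\in\mathcal S\text{ and }0\le i,j\le\nu. \tag{2}$$

When $s=1$ we write $a$ and $w_i$. Several columns are useful because different outcomes call for different GLS weights.

The general case reduces to $s=1$. Equation (2) says that the vectors $\operatorname{vec}(W_i)$ are replicates of $\operatorname{vec}(A)$ in the *stacked model*, in which $\mathcal S$, $X$ and $V_0$ become $\mathbb R^{s\times s}\otimes\mathcal S$, $I_s\otimes X$ and $I_s\otimes V_0$. The stacked model has $m$ replaced by $s^2m$ and $p$ by $sp$.

Our construction uses only that $\mathcal S$ is a linear space which is closed under transposition and contains $V_0$. It therefore applies to the stacked model, and to linearly constrained structures such as the ACE twin model.

### 2.2 Constructing replicates

Given $a\neq0$, we look for $z\in\mathcal R$ of small variance such that $a+z$ has $\nu$ replicates. Whiten, and scale $a$ to unit length. Let $\phi(w)$ be the Frobenius projection of $ww'$ onto the symmetric matrices in $\mathcal S$. For a penalty $t>0$, define

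$$\Delta_i=\phi(a)+\phi(z)-\phi(w_i),\qquad H=I+t\sum_{i=1}^\nu\Delta_i,\qquad f=\|z\|^2+\frac t2\sum_{i=1}^\nu\|\Delta_i\|_F^2 .$$

Algorithm 1 decreases $f$ while keeping $a,z,w_1,\dots,w_\nu$ pairwise uncorrelated. It uses only the design, and is run once.

**Algorithm 1: Replicate construction** (penalty $t$, tolerance $\eta>0$)

1. Set $z=w_1=\dots=w_\nu=0$.
2. Multiply $z,w_1,\dots,w_\nu$ by the common scalar that minimizes $f$.
3. Let $U$ be the space of vectors in $\mathcal R$ uncorrelated with $a,z,w_1,\dots,w_\nu$. Over unit vectors $e\in U$, find the largest value $g$ of the quantities $t\,e'\Delta_1e,\dots,t\,e'\Delta_\nu e$ and $-e'He$.
4. If $U=\{0\}$ or $g\le\eta$, stop. Otherwise add $\sqrt{g/(t\nu)}\,e$ to $w_i$ if the $i$th quantity is largest, or to $z$ if the last is. Return to step 2.

Step 2 minimizes a quadratic in the squared scalar, and step 3 is a set of eigenvalue problems. Appendix 5.2 bounds the number of iterations and the size of the final $\Delta_i$. It also describes a second phase which drives the $\Delta_i$ to zero geometrically.

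### 2.3 Inference

Suppose that $A$ has $s$ linearly independent unbiased columns and $\nu>s$ replicates. Algorithm 2 combines the covariance adjustment of Rao (1967), rotation testing (Langsrud 2005) and the maximum statistic (Westfall and Young 1993).

**Algorithm 2: Exact mass-univariate test**

1. For each outcome, form the $((\nu+1)\times s)$ matrix $\tilde Y_v$ with rows $Y_v'W_0,\dots,Y_v'W_\nu$.
2. By ordinary least squares without an intercept, regress its first column on the indicator of row $0$ and on the differences between the other columns and the first. Let $\hat\mu_v$ be the coefficient of the indicator, $\mathrm{se}_v$ its standard error, and $T_v=\hat\mu_v/\mathrm{se}_v$.
3. Draw uniformly distributed orthogonal matrices $O_1,\dots,O_J$. Let $T_j^*$ be the value of $\max_v|T_v|$ computed from the matrices $O_j\tilde Y_v$.
4. Reject $L\beta_v=0$ if $1+\#\{j:T_j^*\ge|T_v|\}\le\alpha(J+1)$.

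Let $\omega(V)$ be the least variance, under covariance $V$, of an unbiased vector in the column space of $A$.

**Proposition 1.** *The following hold for every $M$ and every distribution in model (1).*

1. *The processes $v\mapsto W_i'(Y_v-X\beta_v)$, $i=0,\dots,\nu$, are independent and identically distributed.*
2. *The ratio $(\hat\mu_v-L\beta_v)/\mathrm{se}_v$ has the $t_{\nu+1-s}$ distribution, and*
$$E[\mathrm{se}_v^2]=\frac{\nu-1}{\nu-s}\,\omega(\operatorname{Var}Y_v).$$
3. *The probability of any false rejection is at most $\alpha$. It equals $\alpha$ if all the hypotheses are true and $\alpha(J+1)$ is an integer. Given the data, the $1-\alpha$ quantile of $T_j^*$ is at most the Bonferroni threshold.*

By part 1, rotation also gives a valid test of the global null based on any other statistic of the reduced data, such as cluster extent. For $s=1$, the null field $T_v$ is exactly a Student field in the sense of Worsley (1994).

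## 3 Results

### 3.1 The cost of exact degrees of freedom

Let $S_\nu^2$ be the infimum of $a'V_0a$ over unbiased vectors $a$ that have $\nu$ replicates, with $S_\nu^2=\infty$ if there are none. To describe it, let $\mathcal H_d$ be the set of symmetric $H\in\mathcal S$ such that

$$0\preceq H\preceq V_0\quad\text{on some subspace of }\mathcal R\text{ of codimension at most }d,$$

and define

$$\Psi_d(a)=\sup_{H\in\mathcal H_d}a'Ha .$$

Informally, $\Psi_d(a)$ is the worst variance of $a$ over covariances whose excess over $V_0$ is visible in at most $d$ residual directions. Since $V_0\in\mathcal H_d$, it is at least $a'V_0a$.

**Theorem 1.** *Let $a\ne0$ and $\nu\ge1$.*

1. *If $a$ has $\nu$ replicates, then $\Psi_{\nu-1}(a)=a'V_0a$.*
2. *If $\Psi_{m(\nu+2)}(a)<\infty$, there is $z\in\mathcal R$, uncorrelated with $a$, such that $a+z$ has $\nu$ replicates and $a'V_0a+z'V_0z\le\Psi_{m(\nu+2)}(a)$.*

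*Consequently, for every design,*

$$\inf_{a'X=L}\Psi_{\nu-1}(a)\ \le\ S_\nu^2\ \le\ \inf_{a'X=L}\Psi_{m(\nu+2)}(a).$$

For a prescribed estimator the answer takes a simpler form. Let $\nu(a)$ be the largest number of replicates of $a$. Let $\operatorname{dep}(a)$, the *depth* of $a$, be the least number of positive eigenvalues on $\mathcal R$ of a symmetric $H\in\mathcal S$ with $a'Ha>0$.

**Corollary 1.** *For every $a\neq 0$,*

$$\operatorname{dep}(a)/m-3\le\nu(a)\le\operatorname{dep}(a).$$

*For each $m\ge2$, there are linear covariance structures of dimension $m$, and vectors $a$ of arbitrarily large depth, with $\nu(a)\le4\operatorname{dep}(a)/(m+1)$.*

In ordinary regression the depth is $n-p$. In the Behrens–Fisher problem it is $\min(n_1,n_2)-1$, which is Scheffé's number of degrees of freedom. The second statement shows that the factor $m$ cannot be improved, for general structures, by more than a constant.

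### 3.2 Nonlinear resampling

One might hope that a bootstrap could supply null copies where linear contrasts cannot. The next result rules this out.

**Theorem 2.** *Suppose that $a\neq0$ does not have $\nu$ replicates. For each $M$, let an arbitrary randomized rule map $(Y_1,\dots,Y_M)$ to vectors $E_1,\dots,E_\nu\in\mathbb R^M$, and let $E_0=(a'(Y_v-X\beta_v))_{v\le M}$. Consider the total variation distance between the law of $(E_0,\dots,E_\nu)$ and that of $\nu+1$ independent copies of $E_0$. Its supremum over model (1) tends to $1$ as $M\to\infty$.*

Thus either a linear rule has error zero for every $M$, or every rule has worst-case error tending to one. The question is related to sample amplification (Axelrod et al. 2020), which concerns enlarging an independent sample.

### 3.3 Efficiency

We now give three conditions under which exactness costs almost nothing. Each involves one design quantity.

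**Well-predicted levels.** Suppose that all the matrices $G_k$ in $V_0$ are positive definite. Let $\epsilon_d$ be the least $\epsilon$ with the following property. For each $k=0,\dots,r$ there is a $(d+1)$-dimensional space $\Xi_k\subset\mathbb R^{l_k}$ such that, under $V_0$, the best linear unbiased predictor of every

$$\sum_j\xi_j\,g'b_{k,j},\qquad \xi\in\Xi_k,\ g\in\mathbb R^{q_k},$$

has mean squared error at most $\epsilon$ times the variance of that quantity. Set $\epsilon_d=1$ if some $l_k\le d$.

**Independent clusters.** Suppose that all matrices in $\mathcal S$ are block diagonal over a partition into clusters, as in single-factor and nested designs. Let $\mathcal I_j=X_j'V_{0,j}^{-1}X_j$ be the information from cluster $j$. The largest leverage $h$ is the least number with $\mathcal I_j\preceq h\sum_i\mathcal I_i$ for all $j$.

**A typical covariate.** Suppose that $X=[X_0,x]$, that $L\beta$ is the coefficient of $x$, and that $x=X_0\gamma+C\xi$. Here $X_0$, $C$ and the $Z_k$ are fixed. The entries of $\xi$ are independent, with mean $0$, variance $1$ and fourth moment at most $3$, as for normal variables or random signs. Model (1) holds given $x$. Put

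$$P_0=V_0^{-1}-V_0^{-1}X_0(X_0'V_0^{-1}X_0)^{-1}X_0'V_0^{-1},\qquad n_e=\frac{\operatorname{tr}(C'P_0C)}{\|C'P_0C\|_{op}}.$$

For $C=I$ and $V_0=\sum_kZ_kZ_k'$, we have $\|P_0\|_{op}\le1$, and the inequality between arithmetic and harmonic means gives $n_e\ge(n-p)^2/\operatorname{tr}V_0$. With $r$ random intercept factors this bound is $(n-p)^2/((r+1)n)$, whatever the pattern of crossing.

Let $\Theta_\kappa$ be the set of covariances in $\mathcal S$ having a positive multiple between $V_0$ and $\kappa V_0$.

**Theorem 3.** *Fix $m$, $\kappa\ge1$ and $\delta>0$, and let $s=\lfloor(1+2\kappa/\delta)^m\rfloor$. Consider a sequence of designs and integers $\nu\to\infty$, and put $d=s^2m(\nu+2)$. Suppose that one of the following holds, in the corresponding setting above:*

$$\text{(A)}\ \ \epsilon_d\to0;\qquad\text{(B)}\ \ (\nu+p)h\to0;\qquad\text{(C)}\ \ \nu/n_e\to0.$$

*Then, eventually, there is a matrix $A$ with at most $s$ unbiased columns and $\nu$ replicates for which Algorithm 2 satisfies*

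$$\sup_{V\in\Theta_\kappa}\frac{E_V[\mathrm{se}^2]}{S^2(V)}\le(1+\delta)^2+o(1).$$

*In case (C), the expectation is conditional on $x$, and the conclusion holds in probability.*

The test remains exact at outcomes whose covariance lies outside $\Theta_\kappa$, including those with singular random effects. The number of outcomes plays no part in the theorem.

The next result makes (A) explicit for two crossed factors. It also shows that some condition is needed.

**Proposition 2.** *Consider two crossed factors with random intercepts and at most one observation per cell. Let $V_0=\sigma^2I+\sigma_1^2Z_1Z_1'+\sigma_2^2Z_2Z_2'$.*

1. *Suppose that every level has at least two observations, and that each factor has at least $3(d+p+1)$ levels with at least $N\ge3$ observations. If $\sigma_1,\sigma_2>0$, then*
$$\epsilon_d\le\frac{4\sigma^2}{N\min(\sigma_1^2,\sigma_2^2)}.$$
*For all $\sigma_1,\sigma_2\ge0$ and all $a$, we have $\Psi_d(a)\le4(N_1+N_2)\,a'V_0a/N$, where $N_k$ is the size of the largest level of factor $k$.*
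2. *For the mean in a complete layout with no covariates and $3\nu+8\le\min(l_1,l_2)$,*
$$S_\nu^2=\frac{\sigma_1^2}{l_1}+\frac{\sigma_2^2}{l_2}+\frac{2\sigma^2}{l_1l_2}.$$

The GLS variance in part 2 has $\sigma^2$ in place of $2\sigma^2$. So the sample mean of a two-way array has no replicates at all, and Theorem 2 applies to it. McCullagh (2000) found a related obstruction for resampling from exchangeable arrays. The loss is negligible for large layouts with positive factor variances, and is a factor of two when both variances vanish.

## 4 Discussion

The degrees of freedom question for LMMs has an exact form: how many independent copies of the estimation error do the residuals contain? Theorem 1 answers it for every design, up to a factor of order $m$. Once the copies are found, each outcome requires a matrix product and a small regression, and the tools of the one-sample problem apply without approximation.

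The method has limitations. Exactness requires normality and a common design across outcomes. Without normality, the replicates are still uncorrelated and have the correct covariance, but need not be independent. As with Scheffé's test, the replicates are not unique and must be chosen before the outcomes are examined. The factor $m$ matters in small studies, and the bound on $s$ in Theorem 3 is crude. We report no numerical experiments. Finding the best constants for common designs, and allowing missing data that vary by outcome, remain open.

## 5 Appendix

### 5.1 Exactness

**Proof of Proposition 1.** The processes in part 1 are centred and jointly Gaussian. Apply (2) with $H=\operatorname{Cov}(Y_u,Y_v)$. Distinct processes are then uncorrelated, and all have the same covariance function.

The rows of $\tilde Y_v$ are therefore independent normal vectors with covariance $A'VA$, where $V=\operatorname{Var}Y_v$. Row $0$ has all means equal to $L\beta_v$, and the other rows have mean zero. Let $c_i$ be the vector of $s-1$ differences in row $i$. It has mean zero in every row.

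Given the $c_i$, the first column follows the normal linear model of step 2, with $\nu+1$ observations, $s$ regressors and error variance $\omega(V)$. This gives the $t$-distribution, and

$$E[\mathrm{se}_v^2\mid c_0,\dots,c_\nu]=\omega(V)\Big(1+c_0'\Big(\sum_{i\ge1}c_ic_i'\Big)^{-1}c_0\Big).$$

By the formula for the mean of an inverse Wishart matrix, the quadratic form has mean $(s-1)/(\nu-s)$. This proves part 2.

For part 3, the joint law of the $\tilde Y_v$ over the true hypotheses is invariant under a common rotation of the rows. Hence the observed and rotated maxima over these outcomes are exchangeable. Including the other outcomes can only increase the $T_j^*$. A false rejection therefore forces the rank p-value of the observed null maximum to be at most $\alpha$, which has probability at most $\alpha$.

Finally, rotating the data is equivalent to replacing the indicator by a uniformly random unit vector. Given the data, each rotated $T_v$ thus has the $t_{\nu+1-s}$ distribution. The union bound gives the comparison with Bonferroni. Continuity of this distribution excludes ties, which gives equality under the global null. ∎

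### 5.2 The minimax theorem

Throughout this appendix we whiten and take $\|a\|=1$. For symmetric $G\in\mathcal S$, we have $\langle\phi(w),G\rangle=w'Gw$. Also $\|\phi(w)\|_F\le\|w\|^2$, and $\phi(w+\tilde w)=\phi(w)+\phi(\tilde w)$ when $w$ and $\tilde w$ are uncorrelated.

**Lemma 1.** *Let $d=m(\nu+2)$. Algorithm 1 stops after at most $(t\nu/\eta)^2$ additions. Its output is pairwise uncorrelated, is uncorrelated with $a$, and satisfies*

$$1+\|z\|^2+t\sum_i\|\Delta_i\|_F^2\le\big(1+(\nu+1)\eta\big)\Psi_d(a). \tag{3}$$

*Proof.* Scaling, and adding vectors from $U$, both keep the vectors uncorrelated. Let $e\in U$ be a unit vector and $\tau>0$.

Adding $\sqrt\tau\,e$ to $w_i$ subtracts $\tau\phi(e)$ from $\Delta_i$. It changes $f$ by at most $-\tau t\,e'\Delta_ie+t\tau^2/2$. Adding $\sqrt\tau\,e$ to $z$ increases $\|z\|^2$ by $\tau$ and adds $\tau\phi(e)$ to every $\Delta_i$. It changes $f$ by at most $\tau\,e'He+t\nu\tau^2/2$.

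With $\tau=g/(t\nu)$, step 4 therefore lowers $f$ by at least $g^2/(2t\nu)$. Initially $f\le t\nu/2$, and $f$ is never negative. This bounds the number of additions.

After step 2, the derivative of $f$ under common scaling is zero:

$$\|z\|^2+t\sum_i\langle\Delta_i,\phi(z)-\phi(w_i)\rangle=0.$$

Substituting $\phi(z)-\phi(w_i)=\Delta_i-\phi(a)$ gives

$$1+\|z\|^2+t\sum_i\|\Delta_i\|_F^2=a'Ha. \tag{4}$$

The space $U$ has codimension at most $m(\nu+2)$ in $\mathcal R$, since each of the $\nu+2$ vectors imposes at most $m$ linear conditions. At termination, $t\Delta_i\preceq\eta I$ and $H\succeq-\eta I$ on $U$. Hence $-\eta I\preceq H\preceq(1+\nu\eta)I$ on $U$, and so

$$\frac{H+\eta I}{1+(\nu+1)\eta}\in\mathcal H_d .$$

Together with (4), this proves (3). ∎

**Proof of Theorem 1.** For part 1, the replicates span a $\nu$-dimensional subspace of $\mathcal R$ on which $w'Hw=(a'Ha)\|w\|^2$. If $H\in\mathcal H_{\nu-1}$, this subspace contains a non-zero $w$ with $w'Hw\le\|w\|^2$. Thus $a'Ha\le1$.

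For part 2, apply Lemma 1 with $t\to\infty$ and $\eta\to0$. By (3), $z$ stays bounded and $\Delta_i\to0$. Since $\|w_i\|^2=1+\|z\|^2-\langle\Delta_i,I\rangle$, the $w_i$ also stay bounded. Pass to a convergent subsequence.

In the limit the vectors are pairwise uncorrelated, $\phi(w_i)=\phi(a+z)$, and $1+\|z\|^2\le\Psi_d(a)$. A quadratic form depends only on the symmetric part of its matrix, so (2) holds for all $H\in\mathcal S$. The final inequalities follow because $a+z$ is unbiased whenever $a$ is. ∎

**A second phase.** Suppose that $\mathcal H_d$ lies in a Frobenius ball of radius $\rho$ about the origin. In particular $U\ne\{0\}$. Continue from the output of Algorithm 1 with $t=1$, $\eta=0$ and $H=\sum_i\Delta_i$, omitting step 2. Write $e_*^2=\sum_i\|\Delta_i\|_F^2$. As in Lemma 1, each addition lowers $e_*^2$ by at least $g^2/\nu$.

The quantities in step 3 now sum to zero, so $g\ge0$, and $-\nu gI\preceq\Delta_i\preceq gI$ on $U$. For every $\tilde g>g$, the matrix $(\tilde gI-\Delta_i)/((\nu+1)\tilde g)$ therefore belongs to $\mathcal H_d$. As $I\in\mathcal H_d$ too, we obtain $\|\Delta_i\|_F\le(\nu+2)\rho g$.

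Thus $e_*^2$ contracts by a factor $1-K^{-2}$ at each step, where $K=\nu(\nu+2)\rho$. Each added vector has squared length $g/\nu\le e_*$. The vectors converge geometrically to exact replicates, and $\|z\|^2$ grows by at most $2K^2$ times the initial value of $e_*$.

**Proof of Corollary 1.** If $a'Ha>0$, then $H$ is positive definite on the span of the replicates. This gives the upper bound.

Suppose that $d=m(\nu+2)<\operatorname{dep}(a)$. For $H\in\mathcal H_d$, the matrix $H-V_0$ has at most $d$ positive eigenvalues on $\mathcal R$, so $a'(H-V_0)a\le0$. Theorem 1 then forces $z=0$. The largest such $\nu$ is $\lceil\operatorname{dep}(a)/m\rceil-3$.

For the last statement, let $N\ge2^{m-1}$ be a power of two. Tensor products of the real Pauli matrices give $m-1$ anticommuting, traceless, symmetric involutions of size $N$. Every non-zero linear combination of them is a multiple of a traceless involution, and so has $N/2$ positive eigenvalues. By compactness, this remains true for all nearby symmetric tuples $(H_1,\dots,H_{m-1})$.

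Take $n=N+1$, let $X=a$ be the last coordinate vector, and let $\mathcal S$ be spanned by $I$ and the matrices $H_j\oplus0$. Then $\operatorname{dep}(a)\ge N/2$.

Replicates span a $\nu$-dimensional subspace on which all the $H_j$ vanish. Such subspaces form a manifold of dimension $\nu(N-\nu)$, and each imposes $(m-1)\nu(\nu+1)/2$ linear conditions on the tuple. For almost every tuple, therefore, $\nu\ge1$ replicates require $(m-1)(\nu+1)\le2(N-\nu)$. This gives $\nu\le2N/(m+1)$. ∎

### 5.3 Nonlinear resampling

**Proof of Theorem 2.** Suppose that the supremum is at most $1-c$, with $c>0$, along a sequence $M\to\infty$. We construct $\nu$ replicates of $a$.

*A family of distributions.* Put $V_*=\sum_kZ_kZ_k'$ and $q=m+2$. Choose a $q$-outcome model with covariance blocks $C_{uv}$ such that $C_{vv}=V_*$ for all $v$ and $C_{12},\dots,C_{1,m+1}$ span $\mathcal S$. To do so, perturb the identity covariance of each level's effects by small off-diagonal blocks.

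Take $N=\lfloor(M-1)/q\rfloor$ independent copies of this model, forming an $(n\times Nq)$ matrix $Y^*$. In each copy the first $m+1$ outcomes have mean zero. The last has fixed effects drawn independently from $N(0,I_p)$.

Append the outcome $Y^*\gamma+y$, where $y\sim N(0,V_*)$ and $\gamma\sim N(0,I_{Nq})$ are independent of each other and of the above. Any remaining outcomes are independent noise, which we regard as part of the rule's randomization. Given $\gamma$ and the fixed effects, this is a distribution in model (1).

*An event of positive probability.* Split $E_i$ into its part $e_i\in\mathbb R^{Nq}$ on $Y^*$ and its entry $f_i$ on the appended outcome. Let $\mathcal E$ be the event that, for all $i,j\le\nu$ and $u,v\le q$,

$$|f_i-e_i'\gamma|\le N^{1/8},\qquad\Big|\frac1N\sum_{l=1}^Ne_{i,lu}\,e_{j,lv}-\delta_{ij}\,a'C_{uv}a\Big|\le N^{-1/4}. \tag{5}$$

For independent copies of $E_0$, we have $f_i-e_i'\gamma\sim N(0,a'V_*a)$. The probability of $\mathcal E$ then tends to one, and does not depend on $\gamma$ or the fixed effects. Under the rule, it is therefore at least $c-o(1)$.

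*The rule is nearly linear.* For $i\ge1$, write $e_i=Y^{*\prime}w_i+r_i$ with $r_i\in\ker Y^*$. Condition on $Y^*$, its fixed effects, $y$, the rule's randomization, and the component of $\gamma$ orthogonal to $\ker Y^*$. The data and the rule's output are then fixed, while the remaining component of $\gamma$ is standard normal on $\ker Y^*$. Hence $f_i-e_i'\gamma$ is conditionally normal with variance $\|r_i\|^2$, and

$$P(\mathcal E,\ \|r_i\|>N^{1/4})\le N^{-1/8}.$$

*Passing to the limit.* By the law of large numbers, $N^{-1}\sum_lY^*_{lu}Y^{*\prime}_{lv}$ converges in probability to $C_{uv}$ for $u,v\le m+1$, and to $V_*+XX'$ for $u=v=q$. We may therefore choose one realization for each large $N$ such that these limits hold, (5) holds, and every $\|r_i\|\le N^{1/4}$.

The $r_i$ then contribute $o(1)$ to the averages in (5). The case $u=v=1$ shows that the $w_i$ are bounded, so we may pass to a limit. With $w_0=a$, we obtain

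$$w_i'C_{uv}w_j=\delta_{ij}\,a'C_{uv}a\qquad(u,v\le m+1,\ 0\le i,j\le\nu).$$

These are the identities in (2), because the $C_{uv}$ span $\mathcal S$. For $i\geq1$, the case $u=v=q$ gives $w_i'(V_*+XX')w_i=a'V_*a=w_i'V_*w_i$. Hence $w_i\in\mathcal R$, and $a$ has $\nu$ replicates. This is a contradiction. ∎

### 5.4 Efficiency

We first bound $\Psi_d$ in each of the three settings. All norms in this appendix are taken after whitening. The first lemma uses a basis of maximal volume, also called a barycentric spanner (Awerbuch and Kleinberg 2008).

**Lemma 2.** *Let $\mathcal G$ be a non-empty set of symmetric matrices in $\mathcal S$. Suppose that each $H\in\mathcal G$ satisfies $0\preceq H\preceq I$ on a subspace $E(H)$. Then there are an orthogonal projection $\Pi$ and matrices $0\preceq B_1,\dots,B_m\preceq\Pi$ such that every $H\in\mathcal G$ satisfies*

$$\Pi H\Pi=\sum_jc_jB_j\qquad\text{for some }c_j\in[-1,1].$$

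*Moreover, $\Pi$ is a limit of projections onto intersections of at most $m$ of the $E(H)$.*

*Proof.* Take increasing finite subsets of $\mathcal G$, each spanning the span of $\mathcal G$, whose union is dense in $\mathcal G$. In the $l$th subset, choose a basis $(H_{j,l})_j$ of maximal volume. By Cramer's rule, every member of that subset has coefficients in $[-1,1]$.

Let $\Pi_l$ project onto $\bigcap_jE(H_{j,l})$, and let $B_{j,l}=\Pi_lH_{j,l}\Pi_l$, adding zero matrices if the basis has fewer than $m$ elements. These matrices are bounded, so a subsequence converges. The conclusion holds in the limit on the dense union, and hence on $\mathcal G$. ∎

**Lemma 3.** *If $\epsilon_d<1/2$, then $\Psi_d(a)\le\|a\|^2/(1-2\epsilon_d)$ for all $a$.*

*Proof.* Write $Y-X\beta=F\zeta$ under $V_0$, where $\zeta$ is standard normal and $F$ has blocks $Z_k(I\otimes G_k^{1/2})$. Then $V_0=FF'$. Any $H\in\mathcal H_d$ can be written as $FBF'$, with $B=\bigoplus_k(I\otimes B_k)$ symmetric.

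Let $\rho=\|B\|_{op}$, and choose $k$ and $g\ne0$ with $B_kg=\pm\rho g$. For non-zero $\xi\in\Xi_k$, let $e$ equal $\xi\otimes g$ in block $k$ and zero elsewhere. The best predictor of $e'\zeta$ has weights $w\in\mathcal R$, where $F'w$ is the orthogonal projection of $e$ onto $F'\mathcal R$. The angle $\theta$ between $F'w$ and $e$ satisfies $\sin^2\theta\le\epsilon_d$. As $e$ is an eigenvector of $B$,

$$|w'Hw|\ge\rho(\cos^2\theta-\sin^2\theta)\,w'V_0w\ge\rho(1-2\epsilon_d)\,w'V_0w.$$

The map $\xi\mapsto w$ is linear and injective, so its image has dimension $d+1$. Some non-zero $w$ in the image thus has $0\le w'Hw\le w'V_0w$. Hence $\rho\le1/(1-2\epsilon_d)$, and $H\preceq\rho V_0$. ∎

**Lemma 4.** *For independent clusters, there is a set $T$ of at most $2m(d+p)$ clusters such that every $a$ vanishing on $T$ satisfies*

$$\Psi_d(a)\le\|a\|^2+m(d+p)\max_j\|a_j\|^2,$$

*where $a_j$ is the part of $a$ in cluster $j$.*

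*Proof.* Each $H\in\mathcal H_d$ lies between $0$ and $I$ on a subspace of codimension at most $d+p$ in $\mathbb R^n$. So at most $d+p$ of its blocks have an eigenvalue above $1$, and at most $d+p$ have a negative eigenvalue. Let $E(H)$ be spanned by the coordinates of the other blocks, and apply Lemma 2.

There are finitely many coordinate subspaces, so $\Pi$ simply deletes a set $T$ of at most $2m(d+p)$ clusters. Outside $T$, every block of $H$ is at most $mI$, and all but $d+p$ of the blocks are at most $I$. ∎

**Lemma 5.** *Let $\mathcal R_0$ be a fixed space, and let $\mathcal R$ be a possibly random subspace of it with codimension at most $s$. Let $y=D\xi$, where $D$ is fixed with columns in $\mathcal R_0$ and $\xi$ is as in Section 3.3. Put $\lambda=\|D\|_{op}^2$ and $\tau=\|D\|_F^2$. There is a fixed orthogonal projection $\Pi$ onto a subspace of $\mathcal R_0$ such that*

$$E\|y-\Pi y\|^2\le m(d+s)\lambda,$$

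$$E\big[\Psi_d(\Pi y)-\|\Pi y\|^2\big]\le m(d+s)\lambda+(m+1)\sqrt{2\lambda\tau}.$$

*Proof.* Let $\mathcal G$ consist of the symmetric $H\in\mathcal S$ that lie between $0$ and $I$ on a subspace of $\mathcal R_0$ of codimension at most $d+s$. This set is non-random and contains $\mathcal H_d$. Lemma 2 gives a projection $\Pi$ whose range has codimension at most $m(d+s)$ in $\mathcal R_0$. The first bound follows.

For $H\in\mathcal G$, the matrix $Q=\Pi H\Pi-\Pi$ has at most $d+s$ positive eigenvalues, and none exceeds $m$. Hence $E[y'Qy]\le m(d+s)\lambda$. Uniformly in $H$,

$$|y'Qy-E[y'Qy]|\le\sum_{B\in\{B_1,\dots,B_m,\Pi\}}|y'By-E[y'By]|.$$

By the fourth moment condition, each $y'By$ has variance at most $2\operatorname{tr}((D'BD)^2)\le2\lambda\tau$. This proves the second bound. ∎

**Proof of Theorem 3.** By homogeneity, it suffices to consider $V_0\preceq V\preceq\kappa V_0$. The usual volume bound gives a $\delta$-net $V_1,\dots,V_s$ of this set in the whitened operator norm. Let $a_c^*$ be the GLS weights for $V_c$, collected in a matrix $A^*$, and write $S_0^2=S^2(V_0)$. Then $S_0^2\le S^2(V_c)\le\kappa S_0^2$.

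It is enough to find a matrix $A$ with unbiased columns $a_c$ and $\nu$ replicates such that

$$\|a_c-a_c^*\|^2=o(S_0^2)\qquad(c=1,\dots,s). \tag{6}$$

Indeed, each $V$ has a net point with $V\preceq(1+\delta)V_c$ and $V_c\preceq(1+\delta)V$. Then

$$\omega(V)\le a_c'Va_c\le(1+\delta)(1+o(1))S^2(V_c)\le(1+\delta)^2(1+o(1))S^2(V).$$

Deleting linearly dependent columns from $A$, and the same columns from the $W_i$, does not change $\omega$. The theorem then follows from Proposition 1, since $\nu\to\infty$.

To obtain (6), we use Theorem 1 in the stacked model. It moves any vector $a$ by a squared distance of at most $\Psi_d(a)-\|a\|^2$, in a residual direction, to a vector with $\nu$ replicates.

*Case (A).* The stacked model has the same form as the original, with $sq_k$ effects per level. Under $I_s\otimes V_0$ its $s$ components are independent, so prediction errors add and the same spaces $\Xi_k$ serve with the same $\epsilon_d$. Lemma 3, applied to $\operatorname{vec}(A^*)$, gives (6).

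*Case (B).* Lemma 4 in the stacked model gives a set $T$ of $O(\nu+p)$ clusters. Let $\tilde a_c$ be the GLS weights for $V_c$ using only the clusters outside $T$.

Under $V_c$ every leverage is at most $\kappa h$. The remaining information matrix is therefore at least $1-\kappa h|T|=1-o(1)$ times the full one. Thus $\tilde a_c'V_c\tilde a_c=(1+o(1))S^2(V_c)$, and Pythagoras' theorem gives $\|\tilde a_c-a_c^*\|^2=o(S_0^2)$.

The same leverage bound shows that each cluster contributes $O(hS_0^2)$ to $\|\tilde a_c\|^2$. By Lemma 4, the stacked vector of the $\tilde a_c$ has

$$\Psi_d-\|\cdot\|^2=O\big((\nu+p)hS_0^2\big)=o(S_0^2).$$

This gives (6).

*Case (C).* Let $\mathcal R_0=\ker X_0'$, and define $P_c$ as $P_0$ with $V_c$ in place of $V_0$. After whitening, $P_0$ is the orthogonal projection onto $\mathcal R_0$, and $\kappa^{-1}P_0\preceq P_c\preceq P_0$. With $y_c=P_cx$ we have $a_c^*=y_c/(x'y_c)$.

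Put $\tau_0=\operatorname{tr}(C'P_0C)$. By Chebyshev's inequality, $S_0^{-2}=x'P_0x=\tau_0(1+o_P(1))$.

The stacked vector $y=(y_c)_c$ equals $D\xi$, with $D'D\preceq s\,C'P_0C$. Apply Lemma 5 in the stacked model, with $\lambda\le s\tau_0/n_e$ and $\tau\le s\tau_0$. Both of its bounds are $o(\tau_0)$. Theorem 1, applied to $\Pi y$, then gives columns $\tilde y_c\in\mathcal R_0$ which jointly have $\nu$ replicates and satisfy $\|\tilde y_c-y_c\|^2=o_P(\tau_0)$. Furthermore,

$$|x'(\tilde y_c-y_c)|\le(x'P_0x)^{1/2}\|\tilde y_c-y_c\|=o_P(\tau_0),\qquad x'y_c\ge x'P_0x/\kappa.$$

With probability tending to one, the vectors $a_c=\tilde y_c/(x'\tilde y_c)$ are therefore defined and unbiased. They satisfy (6) in probability. Rescaling the columns of every $W_i$ in the same way preserves (2). ∎

### 5.5 Two crossed factors

**Proof of Proposition 2.** For part 1, we first find a $(d+1)$-dimensional residual space for each term.

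Let $\Pi_2$ project onto the columns of $Z_2$. Put $Q=Z_1'(I-\Pi_2)Z_1$ and $R=Z_1'Z_1$, which is diagonal. Then $0\preceq Q\preceq R$. Each level of the second factor has at least two observations, in distinct cells, so $Q_{ii}\ge R_{ii}/2$.

Restrict $R^{-1/2}QR^{-1/2}$ to the levels with at least $N$ observations. Its eigenvalues lie in $[0,1]$ and average at least $1/2$, so at least a third of them are at least $1/4$. Thus $Q$ has at least $d+p+1$ eigenvalues of size $N/4$ or more.

For $c$ in the span of the corresponding eigenvectors, put $w=(I-\Pi_2)Z_1c$. Then

$$Z_2'w=0,\qquad\|Z_1'w\|^2=c'Q^2c\ge(N/4)\,c'Qc=(N/4)\|w\|^2, \tag{7}$$

where the norms are Euclidean. These vectors $w$ include a $(d+1)$-dimensional subspace of $\mathcal R$. The second factor is treated in the same way.

Counting observations by each factor and averaging gives $n-l_1-l_2\ge3(N-2)(d+p+1)$. So there is also a $(d+1)$-dimensional subspace of $\mathcal R$ orthogonal to both $Z_1$ and $Z_2$. On it, the error term is predicted perfectly.

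For $w$ as in (7), $w'Y$ predicts $(Z_1'w)'b_1$ with mean squared error $\sigma^2\|w\|^2\le4\sigma^2\|Z_1'w\|^2/N$. This proves the bound on $\epsilon_d$.

Now let $H=h_0I+h_1Z_1Z_1'+h_2Z_2Z_2'\in\mathcal H_d$. Each of the three subspaces contains a non-zero $w$ with $0\le w'Hw\le w'V_0w$. Hence $0\le h_0\le\sigma^2$ and $h_k-\sigma_k^2\le4(\sigma^2-h_0)/N$. Since $Z_kZ_k'\preceq N_kI$,

$$H-V_0\preceq(\sigma^2-h_0)\Big(\frac{4(N_1+N_2)}N-1\Big)I\preceq\Big(\frac{4(N_1+N_2)}N-1\Big)V_0 .$$

This proves the bound on $\Psi_d$.

For part 2, $H$ acts on the interaction, row and column contrasts by the scalars

$$\lambda_0=h_0,\qquad\lambda_1=h_0+l_2h_1,\qquad\lambda_2=h_0+l_1h_2 .$$

On constant vectors it acts by $\lambda_1+\lambda_2-\lambda_0$. Let $\lambda_k^0$ denote the values for $V_0$. With $d=3(\nu+2)$, each contrast space has dimension greater than $d$. So $H\in\mathcal H_d$ implies $0\le\lambda_k\le\lambda_k^0$, and the sample mean has $\Psi_d\le(\lambda_1^0+\lambda_2^0)/n$.

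Conversely, the matrix with $(\lambda_0,\lambda_1,\lambda_2)=(0,\lambda_1^0,\lambda_2^0)$ is positive semidefinite and belongs to $\mathcal H_0$. It gives $a'Ha\ge(\lambda_1^0+\lambda_2^0)/n$ for every unbiased $a$. The two bounds in Theorem 1 therefore coincide, and their common value is the one stated. ∎

## References

Agrachev A, Lerario A (2012) Systems of quadratic inequalities. Proceedings of the London Mathematical Society 105:622–660

Anderson TW (1963) A test for equality of means when covariance matrices are unequal. Annals of Mathematical Statistics 34:671–672

Andreella A, Finos L (2026) Standardized sign-flipping score tests for fixed effects in multivariate clustered data. arXiv:2604.27907

Awerbuch B, Kleinberg R (2008) Online linear optimization and adaptive routing. Journal of Computer and System Sciences 74:97–114

Axelrod B, Garg S, Sharan V, Valiant G (2020) Sample amplification: increasing dataset size even when learning is impossible. International Conference on Machine Learning; arXiv:1904.12053

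Gallo J, Khuri AI (1990) Exact tests for the random and fixed effects in an unbalanced mixed two-way cross-classification model. Biometrics 46:1087–1095

Guo W, Toulis P, Wang Y (2026) Finite-sample valid permutation inference under multi-way clustering. arXiv:2601.08610

Holmes AP, Friston KJ (1998) Generalisability, random effects and population inference. NeuroImage 7:S754

Kenward MG, Roger JH (1997) Small sample inference for fixed effects from restricted maximum likelihood. Biometrics 53:983–997

Khuri AI, Mathew T, Sinha BK (1998) Statistical Tests for Mixed Linear Models. Wiley

Knill E, Laflamme R, Viola L (2000) Theory of quantum error correction for general noise. Physical Review Letters 84:2525–2528

Langsrud Ø (2005) Rotation tests. Statistics and Computing 15:53–60

Lau PS, Li CK, Poon YT, Sze NS (2018) Convexity and star-shapedness of matricial range. Journal of Functional Analysis 275:2497–2515

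Lei L, Bickel PJ (2021) An assumption-free exact test for fixed-design linear models with exchangeable errors. Biometrika 108:397–412

Li CK, Poon YT (2011) Generalized numerical ranges and quantum error correction. Journal of Operator Theory 66:335–351

Maullin-Sapey T, Nichols TE (2021) Fisher Scoring for crossed factor linear mixed models. Statistics and Computing 31:53

McCullagh P (2000) Resampling and exchangeable arrays. Bernoulli 6:285–301

Rao CR (1967) Least squares theory using an estimated dispersion matrix and its application to measurement of signals. Proceedings of the Fifth Berkeley Symposium 1:355–372

Satterthwaite FE (1946) An approximate distribution of estimates of variance components. Biometrics Bulletin 2:110–114

Scheffé H (1943) On solutions of the Behrens–Fisher problem, based on the t-distribution. Annals of Mathematical Statistics 14:35–44

Seifert B (1979) Optimal testing for fixed effects in general balanced mixed classification models. Mathematische Operationsforschung und Statistik, Series Statistics 10:237–255

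Westfall PH, Young SS (1993) Resampling-Based Multiple Testing. Wiley

Winkler AM, Webster MA, Vidaurre D, Nichols TE, Smith SM (2015) Multi-level block permutation. NeuroImage 123:253–268

Worsley KJ (1994) Local maxima and the expected Euler characteristic of excursion sets of χ², F and t fields. Advances in Applied Probability 26:13–42
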